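\documentclass[10pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dL}{\textsf{dL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}[2]{\mathcal{U}_{#1}(#2)}
\newcommand{\cU}[2]{\overline{\mathcal{U}_{#1}(#2)}}
\newcommand{\ode}{x'=f(x)}
\newcommand{\dom}{\mathbin{\&}}
\newcommand{\nx}{\lVert x\rVert^2}
\newcommand{\inferr}[3]{\textup{#1}\;\;\dfrac{#2}{#3}}
\newcommand{\spare}[1]{\underline{#1}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Asym}{Asym}
\DeclareMathOperator{\Attr}{Attr}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Shell}{Shell}

\title{A Shorter Derivation of the Lyapunov Proof Rules\\ for Ordinary Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

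\begin{abstract}
Tan and Platzer showed that nine Lyapunov proof rules for ordinary differential equations (ODEs) are derivable in differential dynamic logic (\dL).
This paper gives a shorter derivation of all nine.
The main idea is that the derivative condition of a differential invariant can be waived inside a closed set, called a hole, if the invariant holds on the boundary of that set.
This principle is derived in a few lines by reversing time. As a result:
\emph{i)}~points and sets are handled by one argument,
\emph{ii)}~exponential decay comes from the same principle as stability, and
\emph{iii)}~the equilibrium and invariance premises of the original rules can be deleted.
\end{abstract}

\section{Introduction}

Lyapunov's direct method~\cite{Lia07} establishes stability without solving the differential equation.
The energy of a damped pendulum never rises, for instance, so a small push cannot grow into a large swing.
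Every variant of stability puts its own conditions on such an energy-like function.
A theorem prover that relies on these conditions should derive them from its axioms.

Tan and Platzer~\cite{TP21a} carried this out in differential dynamic logic (\dL)~\cite{Pla17,Pla18}.
Their main result is that nine Lyapunov proof rules are \emph{syntactically derivable} in \dL.
It is stated in five parts, as Lemmas 6, 10, 12, 15 and 19 of the arXiv version.
Eight of their nine derivations contain an ODE argument of their own.
One obstacle to sharing these arguments is that their set stability rules require a proof that the set is invariant, which the rules for an equilibrium point do not supply as a premise.

This paper removes that obstacle by never following a solution while it is near the set.
Cut out a small closed hole around the set.
A solution that gets far away must leave the hole for a last time, and from then on it needs more energy than it has.
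What it did inside the hole is irrelevant.
Under time reversal the last exit becomes a first entry, and \dL{} already has a rule for reasoning up to a first entry.
With a different hole, the same principle gives exponential decay.

Section~\ref{sec:rules} states the nine rules in full, and Section~\ref{sec:hole} presents the lemmas from which they follow.
Section~\ref{sec:related} compares the result with earlier derivations.
Appendix~\ref{app:calculus} lists every \dL{} principle that is assumed; none of them mentions stability.
Appendix~\ref{app:proofs} contains the complete proofs.

\section{Background: Differential Dynamic Logic}

\paragraph{Syntax and Semantics.}
Terms are polynomials with rational coefficients.
Fix a polynomial ODE $\ode$ in variables $x=(x_1,\dots,x_n)$ with $n\geq1$.
Variables without a differential equation are \emph{parameters}.
The letters $J,N,O,P,Q,R,S$ denote formulas of first-order real arithmetic, and also the sets they define.
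The formula $[\ode\dom Q]\phi$ says that $\phi$ holds in each state that the solution reaches without leaving $Q$.
Its dual $\langle\ode\dom Q\rangle\phi$ says that $\phi$ holds in at least one such state.
The domain $Q\equiv\mathit{true}$ is omitted, and
\[
\Box\phi\equiv[\ode]\phi,\qquad \Diamond\phi\equiv\langle\ode\rangle\phi .
\]
The closure $\overline P$, the boundary $\partial P$ and the open neighborhood
$\U{\varepsilon}{P}\equiv\exists z\,(\lVert x-z\rVert^2<\varepsilon^2\land P(z))$
are all first-order definable.
Topological notions refer to the variables of the ODE at hand, and topological side conditions must hold for every value of the parameters.
The Lie derivative of a term $p$ is $\dot p=\sum_i\frac{\partial p}{\partial x_i}f_i(x)$.
The symbol $\preccurlyeq$ stands for either $\leq$ or $<$.

\paragraph{Proof Calculus.}
Derivations use classical sequents.
A formula is \emph{constant} if no variable of the ODE is free in it, as is the case for $\forall x\,\phi$.
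Constant assumptions survive all ODE rules, so they are left unwritten.
Formula $J$ is \emph{invariant within} $Q$ if $J\vdash[\ode\dom Q]J$ is derivable.

Rule $\R$ proves every valid formula of first-order real arithmetic, which is decidable~\cite{BCR98}.
Once $f,v,P$ are fixed, a statement such as ``$v$ has a positive lower bound on $\partial\U{\gamma}{P}$'' is a formula of this kind.
As in~\cite{TP21a}, an $\R$ step is therefore justified by checking in ordinary mathematics that its formula is valid.

\section{Lyapunov Proof Rules}
\label{sec:rules}

This section recalls the specifications and rules of~\cite{TP21a}, with the ODE suppressed from the notation.

\subsection{Formal Specification}

With fresh variables $\varepsilon,\delta,y$, define:
\begin{align*}
\Stab(P,R)&\equiv\forall\varepsilon{>}0\,\exists\delta{>}0\,\forall x\,\big(\U{\delta}{P}\to\Box\,\U{\varepsilon}{R}\big)\\
\Asym(P)&\equiv\forall\varepsilon{>}0\,\Diamond\Box\,\U{\varepsilon}{P}\\
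\Attr(P)&\equiv\exists\delta{>}0\,\forall x\,\big(\U{\delta}{P}\to\Asym(P)\big)\\
\Exp(\alpha,\beta)&\equiv[y:=\alpha^2\nx;\ \ode,y'=-2\beta y]\,\nx\leq y
\end{align*}
The first formula is general stability, and $\Stab(P)\equiv\Stab(P,P)$ is stability of the set $P$.
Formula $\Asym(P)$ says that the current solution approaches $P$, and $\Attr(P)$ says this of all solutions starting near $P$.
For $\alpha>0$, formula $\Exp(\alpha,\beta)$ encodes the bound $\lVert x(t)\rVert\leq\alpha\lVert x(0)\rVert e^{-\beta t}$.

\subsection{Lyapunov Functions}

Let $v$ be a term and let $k_1,k_2,k_3$ be positive rationals.
Two conditions on $v$ are abbreviated:
\begin{align*}
L_{\mathrm E}\equiv{}& k_1^2\nx\leq v\leq k_2^2\nx\land\dot v\leq-2k_3v\\
\Shell(\delta,\gamma,k)\equiv{}&0<\delta\leq\gamma\land\forall x\,\big(\partial\U{\gamma}{P}\to v\geq k\big)\\
&\land\forall x\,\big(\U{\delta}{P}\land\lnot P\to v<k\big)\land\forall x\,\big(\cU{\gamma}{P}\land\lnot P\to\dot v\leq0\big)
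\end{align*}

\begin{theorem}[Lyapunov proof rules]
\label{thm:main}
Each rule below has a derivation in \dL, with or without its underlined premise.
In \textup{SLyap$_\geq$} and \textup{SLyap$_>$}, the set $P$ is compact.

\smallskip\noindent
Rules for the origin:
\[
\inferr{Lyap$_\geq$}
{\vdash\spare{f(0)=0}\land v(0)=0\qquad\vdash\exists\gamma{>}0\,\forall x\,(0<\nx\leq\gamma^2\to v>0\land\dot v\leq0)}
{\vdash\Stab(x=0)}
\]
\[
\inferr{Lyap$_>$}
{\vdash\spare{f(0)=0}\land v(0)=0\qquad\vdash\exists\gamma{>}0\,\forall x\,(0<\nx\leq\gamma^2\to v>0\land\dot v<0)}
{\vdash\Stab(x=0)\land\Attr(x=0)}
\]
\[
\inferr{Lyap$_>^{\mathrm G}$}
{\vdash\spare{f(0)=0}\land v(0)=0\qquad x\neq0\vdash v>0\land\dot v<0\qquad\vdash\forall b\,\exists\gamma{>}0\,\forall x\,(v\leq b\to\U{\gamma}{x=0})}
{\vdash\Stab(x=0)\land\forall x\,\Asym(x=0)}
\]
\[
\inferr{Lyap$_{\mathrm E}$}
{\vdash\exists\gamma{>}0\,\forall x\,(\nx\leq\gamma^2\to L_{\mathrm E})}
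{\vdash\exists\alpha,\beta,\delta{>}0\,\forall x\,(\U{\delta}{x=0}\to\Exp(\alpha,\beta))}
\qquad
\inferr{Lyap$_{\mathrm E}^{\mathrm G}$}
{\vdash L_{\mathrm E}}
{\vdash\exists\alpha,\beta{>}0\,\forall x\,\Exp(\alpha,\beta)}
\]
Rules for sets:
\[
\inferr{SLyap$_\geq$}
{\spare{P\vdash\Box P}\qquad\lnot P\vdash v>0\land\dot v\leq0\qquad\partial P\vdash v\leq0}
{\vdash\Stab(P)}
\]
\[
\inferr{SLyap$_>$}
{\spare{P\vdash\Box P}\qquad\lnot P\vdash v>0\land\dot v<0\qquad\partial P\vdash v\leq0}
{\vdash\Stab(P)\land\Attr(P)}
\]
\[
\inferr{SLyap$^*_\geq$}
{\spare{P\vdash\Box P}\qquad\vdash\forall\varepsilon{>}0\,\exists\gamma{\leq}\varepsilon\,\exists k\,\exists\delta\,\Shell(\delta,\gamma,k)}
{\vdash\Stab(P)}
\]
\[
\inferr{GLyap}
{\vdash P\to R\qquad\vdash\forall\varepsilon{>}0\,\exists\,0{<}\gamma{\leq}\varepsilon\,\exists k
\left(\begin{array}{l}
\forall x\,(\partial\U{\gamma}{R}\to v\geq k)\land{}\\
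\exists\,0{<}\delta{\leq}\gamma\,\forall x\,(\U{\delta}{P}\to R\lor v<k)\land{}\\
\forall x\,\big(R\lor v<k\to[\ode\dom\cU{\gamma}{R}](R\lor v<k)\big)
\end{array}\right)}
{\vdash\Stab(P,R)}
\]
\end{theorem}

With the underlined premises, these are exactly the rules of~\cite{TP21a}, except that the existential quantifiers of SLyap$^*_\geq$ have been moved to the front.
Without them, every rule other than GLyap has only arithmetical premises.

\section{Differential Invariants with a Hole}
\label{sec:hole}

This section states the invariance principle behind Theorem~\ref{thm:main} and then applies it to stability and to exponential decay.

\subsection{Trapping Forwards and Backwards}

\begin{lemma}[Trapping]
\label{lem:trap}
For open $O$, \dL{} derives the rule
\[
\inferr{Trap}
{Q,\partial O\vdash\lnot J\qquad J\vdash[\ode\dom Q\land\overline O]J}
{O\land J\vdash[\ode\dom Q](O\land J)}
\]
\end{lemma}

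A solution keeps $J$ true while it is in $\overline O$, and $J$ keeps it off the boundary through which it would have to leave.
Applying Trap to the reversed ODE and taking complements gives the central rule.

\begin{lemma}[Differential invariants with a hole]
\label{lem:hole}
For closed $N$, \dL{} derives the rule
\[
\inferr{dH}
{Q,\partial N\vdash p\preccurlyeq0\qquad Q,\overline{\lnot N}\vdash\dot p\leq0}
{N\lor p\preccurlyeq0\vdash[\ode\dom Q](N\lor p\preccurlyeq0)}
\]
\end{lemma}

For empty $N$, this is the usual differential invariant rule.
In general, nothing is assumed about the interior of $N$, and solutions may enter and leave $N$ any number of times.

\subsection{Stability and Attractivity}

The first application takes as its hole the closed $\delta/2$-neighborhood of $P$.

\begin{lemma}[Confinement]
\label{lem:conf}
For any $P$, \dL{} derives the axiom
\[
\textup{Conf}\quad\Shell(\delta,\gamma,k)\to\forall x\,\big(\U{\delta}{P}\to\Box\,\U{\gamma}{P}\big)
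\]
\end{lemma}

The set $P$ does not have to be closed, bounded or invariant.

\begin{example}[Rigid body]
The rigid body treated in~\cite{TP21a} has the form $x_1'=c_1x_2x_3$, $x_2'=-c_2x_3x_1$, $x_3'=c_3x_1x_2$ with all $c_i>0$.
Let $P$ be the $x_1$ axis and $v=c_3x_2^2+c_2x_3^2$, so that $\dot v=0$.
With $m=\min(c_2,c_3)$ and $M=\max(c_2,c_3)$, formula $\Shell(\varepsilon m/M,\varepsilon,m\varepsilon^2)$ holds for all $\varepsilon>0$.
Hence the axis is stable, and no proof of its invariance is needed.
\end{example}

For compact $P$, suitable $\delta,\gamma,k$ exist as soon as $v$ has the right signs near $P$:
\[
H_\preccurlyeq(\rho)\equiv\rho>0\land\forall x\,(\partial P\to v\leq0)\land\forall x\,\big(\cU{\rho}{P}\land\lnot P\to v>0\land\dot v\preccurlyeq0\big)
\]

\begin{lemma}[Compact sets]
\label{lem:compact}
For compact $P$, \dL{} derives the axioms
\[
\textup{CStab}\quad H_\leq(\rho)\to\Stab(P)
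\qquad\qquad
\textup{CAsym}\quad H_<(\rho)\land\Box\,\U{\rho}{P}\to\Asym(P)
\]
\end{lemma}

The origin is the case $P\equiv x=0$.
Local and global attractivity differ only in how the assumption $\Box\,\U{\rho}{P}$ is obtained.

\subsection{Exponential Stability}

The second application takes as its hole the set where the desired bound $v\leq k_1^2y$ is already true.

\begin{lemma}[Exponential decay]
\label{lem:exp}
For any $Q$ not mentioning $y$, \dL{} derives the axiom
\[
\textup{Dec}\quad\forall x\,(Q\to L_{\mathrm E})\land Q\land\Box Q\to\Exp(k_2/k_1,k_3)
\]
\end{lemma}

Wherever the bound fails, the excess $v-k_1^2y$ is decreasing, so no excess can ever arise.

\section{Related Work}
\label{sec:related}

\paragraph{Derivations of the Lyapunov Rules.}
The closest work is~\cite{TP21a}, from which the specifications and rules are taken.
The table counts the applications of ODE principles written out in its derivations of the nine rules, and in Appendix~\ref{app:proofs}.
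Cuts, weakening and monotonicity are not counted on either side.
\begin{center}
\begin{tabular}{lcc}
\hline
Principle & \cite{TP21a} & This paper\\
\hline
Differential invariants (dI) & 4 & 3\\
Enclosure (Enc) & 3 & 1\\
Liveness on a compact set (SP$_c$), or the existence axiom beneath it (BEx) & 3 & 1\\
Darboux inequalities (dbx) & 2 & 0\\
Conditional cut and its auxiliary steps (DCC, DX, DMP) & 3 & 0\\
Carrying a known box formula over to an extended ODE (DG$_\forall$) & 0 & 2\\
Reflection (rfl) & 0 & 1\\
\hline
\end{tabular}
\end{center}
The derived rules SP$_c$ and dbx contain further ghost and dI steps, which the left column does not count.
Part of the saving comes from proving shared steps only once.
Rule dH lets points and sets share those steps, and it replaces both the conditional cut and the Darboux arguments.
Three ideas are retained from Tan and Platzer.
The derivation of GLyap is theirs, and Trap isolates its ODE step.
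The passage from reaching a neighborhood to staying in one is the idea of their axiom SAttr.
The clock argument in CAsym is the one underlying their liveness rules~\cite{TP19,TP21b}.

Later work in \dL{} derives rules for global pre-asymptotic stability of switched systems~\cite{TMP22} and verifies an inverted pendulum controller~\cite{GMHL24}.
I know of no later simplification of the nine derivations, although I have not been able to compare the presentation in Tan's thesis~\cite{Tan22}.

\paragraph{Invariance and Time Reversal.}
The mathematics behind Trap and dH is classical.
The former is the continuity or bootstrap method~\cite{Tao06}, and the latter is the last-exit argument for differential inequalities~\cite{Wal98}.
Axiom rfl is due to Platzer and Tan~\cite{PT20}.
Their complete invariance rule inspects the reversed flow, as does that of Panja and Platzer~\cite{PP26b}; neither completeness theorem is used here.
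Panja and Platzer~\cite{PP26a} also derive general comparison principles in \dL, by means of an exponential integrating factor.
Frenkel et al.~\cite{FMPS26} use time reversal to simplify safety proofs for transition systems.

\paragraph{Semantic Proofs of Stability.}
Lyapunov theory for compact sets is developed in~\cite{BS70}.
Recent formalizations in Lean~\cite{DS26}, covering both points and sets, and in Rocq~\cite{ABIT26} reason directly about solutions.
Such arguments address the truth of Lyapunov criteria, whereas Theorem~\ref{thm:main} concerns their derivability in a fixed calculus.

\section{Conclusion}

All nine Lyapunov rules of Tan and Platzer follow from one trapping argument, used in both directions of time, and one appeal to the existence of bounded solutions.
The derivation also shows that six of the rules have a redundant premise.
The proofs given here have not been machine-checked; implementing them as KeYmaera~X tactics is a natural next step.

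\appendix

\section{Proof Calculus}
\label{app:calculus}

The derivations use first-order logic, rule $\R$, and the basic modal axioms of \dL~\cite{Pla17,Pla18}: box--diamond duality, axiom K, preservation of constant formulas, and the axioms for assignment and sequential composition.
Beyond these, they use only the following principles.
All belong to the published calculus on which~\cite{TP21a} builds.

\begin{lemma}[ODE axioms and proof rules~\cite{Pla17,Pla18,PT20,TP19,TP21b}]
The \dL{} calculus provides the following for every polynomial ODE.
\[
\inferr{M}{Q,\psi\vdash\phi\qquad\Gamma\vdash[\ode\dom Q]\psi}{\Gamma\vdash[\ode\dom Q]\phi}
\qquad\text{(and likewise for $\langle\cdot\rangle$)}
\]
\[
\inferr{dI}{Q\vdash\dot p\leq\dot q}{p\preccurlyeq q\vdash[\ode\dom Q]\,p\preccurlyeq q}
\qquad
\inferr{dC}{\Gamma\vdash[\ode\dom Q]S\qquad\Gamma\vdash[\ode\dom Q\land S]\phi}{\Gamma\vdash[\ode\dom Q]\phi}
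\]
\[
\inferr{Enc}{\Gamma\vdash O\qquad\Gamma\vdash[\ode\dom Q\land\overline O]O}{\Gamma\vdash[\ode\dom Q]O}
\qquad\text{($O$ open)}
\]
\begin{align*}
\textup{rfl}\quad&\forall x\,\big(J\to[\ode\dom Q]J\big)\leftrightarrow\forall x\,\big(\lnot J\to[x'=-f(x)\dom Q]\lnot J\big)\\
\textup{DG}_\forall\quad&[\ode]S\to\forall y\,[\ode,y'=ay+b]S\qquad\text{($y$ not in $x,f,S$; $a,b$ rational)}\\
\textup{BEx}\quad&\langle\ode,t'=1\rangle(\lnot S\lor t>\tau)\qquad\text{($t$ not in $x,f,S$; $S$ bounded in $x$; $\tau$ a parameter)}
\end{align*}
\end{lemma}

Rules M, dI, dC and Enc and axiom DG$_\forall$ are also taken as given in~\cite[Appendix~A]{TP21a}.
Rule Enc expresses that a solution cannot leave an open set without meeting its boundary.
Axiom rfl is~\cite[Corollary~A.7]{PT20}; it holds because a solution read backwards solves $x'=-f(x)$.
Axiom BEx is the bounded existence axiom of~\cite{TP19}: a solution that stays in a bounded set exists forever.

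\section{Proofs}
\label{app:proofs}

\subsection{Proofs for Differential Invariants with a Hole}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:trap}}]
Assume $O\land J$.
The second premise gives $[\ode\dom Q\land\overline O]J$.
Since $\overline O\to O\lor\partial O$, the first premise gives $Q\land\overline O\land J\to O$.
So M yields
\begin{equation}
\label{eq:trap}
[\ode\dom Q\land\overline O](O\land J).
\end{equation}
From~\eqref{eq:trap}, rules M and Enc give $[\ode\dom Q]O$, and hence $[\ode\dom Q]\overline O$.
Rule dC combines this with~\eqref{eq:trap} to give $[\ode\dom Q](O\land J)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:hole}}]
Let $O\equiv\lnot N$, which is open with $\partial O=\partial N$.
Let $J\equiv\lnot(p\preccurlyeq0)$, which is $0<p$ or $0\leq p$.
The first premise of dH says $Q,\partial O\vdash\lnot J$.
Along the reversed ODE $x'=-f(x)$, the Lie derivative of $p$ is $-\dot p$, which is nonnegative on $Q\land\overline O$ by the second premise.
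Thus dI proves $J\vdash[x'=-f(x)\dom Q\land\overline O]J$.
By Trap, $O\land J$ is invariant within $Q$ for the reversed ODE.
By rfl, its negation $N\lor p\preccurlyeq0$ is invariant within $Q$ for $\ode$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:conf}}]
Assume the constant formula $\Shell(\delta,\gamma,k)$ and put
\[
N\equiv\cU{\delta/2}{P},\qquad O\equiv\U{\gamma}{P},\qquad J\equiv N\lor v<k.
\]
The set $P$ lies in the interior of $N$, and $N\subseteq\U{\delta}{P}\subseteq O$.
In particular, neither $\partial N$ nor $\overline{\lnot N}$ meets $P$.
So $v<k$ on $\partial N$, and $\dot v\leq0$ on $\overline O\land\overline{\lnot N}$.
By dH with $p=v-k$, formula $J$ is invariant within $\overline O$.

Formula $J$ is false on $\partial O$, because $v\geq k$ there and $N$ lies inside the open set $O$.
By Trap, $O\land J\vdash\Box(O\land J)$.
Finally, $\U{\delta}{P}$ implies $O\land J$, since each of its points lies in $P\subseteq N$ or satisfies $v<k$.
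Hence $\U{\delta}{P}\vdash\Box O$ by M.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:compact}}]
\emph{Axiom CStab.}
Assume $H_\leq(\rho)$ and $\varepsilon>0$.
By Conf and M, it suffices to prove $\exists\gamma{\leq}\varepsilon\,\exists k\,\exists\delta\,\Shell(\delta,\gamma,k)$.
This is an $\R$ step, valid for the following reason.
Take $\gamma=\min(\varepsilon,\rho)$, so that $\dot v\leq0$ on $\cU{\gamma}{P}\land\lnot P$.
The set $\partial\U{\gamma}{P}$ is compact and $v$ is positive on it, so $v$ has a lower bound $k>0$ there.
The closed set $Z\equiv\overline{\lnot P}\land v\geq k$ misses $P$, since a common point would lie on $\partial P$, where $v\leq0$.
As $P$ is compact, $Z$ also misses $\U{\delta}{P}$ for some $0<\delta\leq\gamma$.
Thus $v<k$ on $\U{\delta}{P}\land\lnot P$.

\emph{Axiom CAsym.}
Assume $H_<(\rho)$, $\Box\,\U{\rho}{P}$ and $\varepsilon>0$.
The goal is $\Diamond\Box\,\U{\varepsilon}{P}$.
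Axiom CStab supplies $\delta>0$ and the constant formula $\forall x\,(\U{\delta}{P}\to\Box\,\U{\varepsilon}{P})$.
By M, it suffices to prove $\Diamond\,\U{\delta}{P}$.
Assume its negation.
Then duality and K give $\Box S$ for
\[
S\equiv\cU{\rho}{P}\land\lnot\,\U{\delta}{P}.
\]
This set is compact and misses $P$, so $\R$ supplies a parameter $c>0$ with $\forall x\,(S\to v>0\land\dot v\leq-c)$.
For a fresh clock $t$, axiom DG$_\forall$ gives $[\ode,t'=1]S$.
Since $c>0$, there is a parameter $\tau$ with $v+ct=c\tau$ in the current state.
By dI,
\[
[\ode,t'=1\dom S]\;v+ct\leq c\tau .
\]
As $v>0$ on $S$, rules M and dC give $[\ode,t'=1](S\land t\leq\tau)$.
This contradicts BEx.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:exp}}]
Let $\eta$ be the ODE $\ode,y'=-2k_3y$, and put $p=v-k_1^2y$ and $N\equiv p\leq0$.
On $Q$, the Lie derivative of $p$ along $\eta$ satisfies
\[
\dot p=\dot v+2k_3k_1^2y\leq-2k_3p.
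\]
Since $p\geq0$ on $\overline{\lnot N}$, it follows that $\dot p\leq0$ on $Q\land\overline{\lnot N}$.
Also $p=0$ on $\partial N$.
So dH for $\eta$ proves $p\leq0\vdash[\eta\dom Q]\,p\leq0$.

After the assignment $y:=(k_2/k_1)^2\nx$, the assumption $Q$ gives $v\leq k_2^2\nx=k_1^2y$, that is, $p\leq0$.
Moreover $Q\land p\leq0$ implies $k_1^2\nx\leq v\leq k_1^2y$, so M gives $[\eta\dom Q]\,\nx\leq y$.
Axiom DG$_\forall$ turns $\Box Q$ into $[\eta]Q$, and dC concludes $[\eta]\,\nx\leq y$.
\end{proof}

\subsection{Proofs for the Lyapunov Proof Rules}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
No underlined premise is used below.

\emph{Rule GLyap.}
Given $\varepsilon>0$, take $\gamma,k,\delta$ from the second premise, and put $O\equiv\U{\gamma}{R}$ and $J\equiv R\lor v<k$.
That premise makes $J$ invariant within $\overline O$.
It also makes $J$ false on $\partial O$, as $R$ lies inside the open set $O$.
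So Trap gives $O\land J\vdash\Box(O\land J)$.
Now $\U{\delta}{P}$ implies $J$ by the choice of $\delta$, and implies $O$ because $P\to R$ and $\delta\leq\gamma$.
Since $O\to\U{\varepsilon}{R}$, rule M gives $\U{\delta}{P}\vdash\Box\,\U{\varepsilon}{R}$.

\emph{Rule SLyap$^*_\geq$.}
Given $\varepsilon>0$, take $\gamma,k,\delta$ from the premise.
Apply Conf, and then M with $\U{\gamma}{P}\to\U{\varepsilon}{P}$.

\emph{Rules SLyap$_\geq$ and Lyap$_\geq$.}
The premises of SLyap$_\geq$ imply $H_\leq(1)$.
Those of Lyap$_\geq$ imply $H_\leq(\gamma)$ for $P\equiv x=0$ and the $\gamma$ they provide.
In both cases CStab gives the conclusion.

\emph{Rules SLyap$_>$ and Lyap$_>$.}
In the same way, the premises give $H_<(\rho)$ for some $\rho$, and CStab gives $\Stab(P)$.
Its instance $\varepsilon=\rho$ supplies $\delta>0$ with $\forall x\,(\U{\delta}{P}\to\Box\,\U{\rho}{P})$.
By CAsym, this $\delta$ witnesses $\Attr(P)$.

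\emph{Rule Lyap$_>^{\mathrm G}$.}
For $P\equiv x=0$, the premises give $H_<(\rho)$ for every $\rho>0$, so CStab gives stability.
In an arbitrary state, let the parameter $b$ name the value of $v$, and take $\gamma$ from the third premise.
By continuity $\dot v\leq0$ holds everywhere, which is an $\R$ step.
So dI gives $\Box\,v\leq b$, and M gives $\Box\,\U{\gamma}{P}$.
Apply CAsym with $\rho=\gamma$.

\emph{Rules Lyap$_{\mathrm E}^{\mathrm G}$ and Lyap$_{\mathrm E}$.}
Take $\alpha=k_2/k_1$ and $\beta=k_3$.
The global rule is Dec with $Q\equiv\mathit{true}$.
For the local rule, take $\gamma$ from the premise and put
\[
P\equiv x=0,\qquad Q\equiv\nx\leq\gamma^2,\qquad\delta=(k_1/k_2)\gamma,\qquad k=k_1^2\gamma^2.
\]
Evaluating $L_{\mathrm E}$ at a nonzero point of $Q$ shows $k_1\leq k_2$, so $0<\delta\leq\gamma$.
Formula $L_{\mathrm E}$ also gives $v\geq k$ where $\nx=\gamma^2$, gives $v<k$ where $\nx<\delta^2$, and gives $\dot v\leq-2k_3v\leq0$ on $Q$.
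Thus $\Shell(\delta,\gamma,k)$ holds.
By Conf and M, $\U{\delta}{P}$ implies $Q\land\Box Q$, and Dec yields $\Exp(\alpha,\beta)$.
\end{proof}

\end{document}
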